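# A short proof of the trichotomy for the heat equation with absorption and large Dirac data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $u_k$ solve $u_t-\Delta u+f(u)=0$ with initial datum $k\delta_0$. Nguyen Phuoc and Véron showed that $\lim_{k\to\infty}u_k$ is infinite, spatially constant, or singular at one point only, according to the integrability of $1/f$ and $F^{-1/2}$, where $F'=f$. We prove this using only comparison with explicit functions. The main step is that multiplying the mass by a fixed constant compensates for a small translation. The same proof replaces their logarithmic growth hypothesis by $f(s)=O(s^p)$ for some $p<1+2/N$. An example shows that this range of $p$ is optimal.

## 1. The theorem

We consider nonnegative solutions of
$$u_t-\Delta u+f(u)=0\qquad\text{in }Q=\mathbb R^N\times(0,\infty),\quad N\ge1. \tag{1}$$
Throughout, $f$ is continuous on $[0,\infty)$, $f(0)=0$, and
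$$h(s):=f(s)/s\quad\text{is positive and nondecreasing on }(0,\infty).$$
Put
$$F(s)=\int_0^s f,\qquad J=\int_1^\infty\frac{ds}{f(s)},\qquad K=\int_1^\infty\frac{ds}{\sqrt{F(s)}},\qquad E(x,t)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{N/2}}.$$
Under the condition
$$\int_1^\infty s^{-2-2/N}f(s)\,ds<\infty, \tag{W}$$
there is for each $k>0$ a unique solution $u_k\le kE$ with initial datum $k\delta_0$, and it is nondecreasing in $k$. We reprove this in §2. The object of study is
$$U=\lim_{k\to\infty}u_k.$$

Let $\phi_a$ solve $\phi'=-f(\phi)$ with $\phi(0)=a$, so that $\int_{\phi_a(t)}^a ds/f(s)=t$. Let $\phi_\infty=\lim_{a\to\infty}\phi_a$. If $J=\infty$, then $\phi_\infty\equiv\infty$. If $J<\infty$, then $\phi_\infty$ is finite and $\int_{\phi_\infty(t)}^\infty ds/f(s)=t$.

Let $\mathcal U_0$ be the set of positive solutions of (1) that are continuous on $\overline Q\setminus\{(0,0)\}$, vanish at $(x,0)$ for $x\ne0$, and satisfy $\int_{B_\varepsilon}u(x,t)\,dx\to\infty$ as $t\to0$ for every $\varepsilon>0$.

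**Theorem 1.**

**(a)** Suppose that $K=\infty$ and that, for some $M>0$ and $p<1+2/N$,
$$f(s)\le Ms^p\qquad(s\ge1). \tag{P}$$
Then $U(x,t)=\phi_\infty(t)$ in $Q$. In particular, $U\equiv\infty$ if $J=\infty$.

**(b)** Suppose that $K<\infty$ and that (W) holds. Then $U$ is the least element of $\mathcal U_0$.

Note that (P) implies (W).

### Previous results

For $f(s)=s^p$ with $1<p<1+2/N$, the solutions $u_k$ are due to Brezis and Friedman [1]. Kamin and Peletier [3] identified $U$ with the very singular solution of Brezis, Peletier and Terman [2]. Kamin and Vázquez [4] treated general absorption terms for the degenerate $p$-Laplacian.

For equation (1), Nguyen Phuoc and Véron [6] use the following hypotheses.

- (C1) $h$ increases from $0$ to $\infty$.
- (C2) $f$ is convex.
- (C3) If $\liminf_{s\to\infty}h(s)/\ln^\alpha s=0$ for all $\alpha>2$, then $h(s)=O(\ln^\beta s)$ at infinity for some $\beta\in(1,2]$.

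Their main result (Theorems 1.2–1.4 in the arXiv version) has three parts.

- **(A)** Under (C1) and (C3), if $J=\infty$, then $U\equiv\infty$.
- **(B)** Under (C1)–(C3), if $J<\infty$ and $K=\infty$, then $U=\phi_\infty$.
- **(C)** Under (C2) and (W), if $K<\infty$, then $U$ is the least element of $\mathcal U_0$.

In [7] they extend (C) to the $p$-Laplacian, assuming $J<\infty$ in place of convexity. I know of no other proof of (A) and (B).

**Theorem 1 contains (A), (B) and (C).** Each of (C1) and (C2) makes $h$ nondecreasing, so (b) gives (C). By monotonicity,
$$F(s)\le sf(s)\le \frac{f(s)^2}{h(1)},\qquad F(2s)\ge s^2h(s)\qquad(s\ge1). \tag{2}$$
The first inequality shows that $K<\infty$ implies $J<\infty$. Hence $K=\infty$ in both (A) and (B). The second inequality then rules out a bound $h(s)\ge c\ln^\alpha s$ near infinity with $c>0$ and $\alpha>2$. Thus (C3) gives $f(s)=O(s\ln^2s)$, and (a) applies.

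### What is new

In [6], parts (A) and (B) are proved in two stages. An optimization in $k$, tied to logarithmic growth, shows that $U$ blows up on a ball as $t\to0$. Approximate Dirac masses are then placed under $U$, and a stability theorem of Marcus and Véron for measure data is applied. Part (C) uses that theorem again, together with limits of Keller's large solutions in balls and the initial trace.

The proof below needs none of these tools.

- Part (a) comes from one inequality between two Gaussians (Lemma 3). It moves the solution a distance $r_j$ at the cost of a delay $r_j^2$, and the hypothesis $K=\infty$ gives $\sum r_j=\infty$.
- The stability theorem is replaced by the observation that $\lambda u$ is a subsolution when $0<\lambda\le1$ (Lemma 2).
- The large solutions in balls are replaced by explicit barriers in a half-space.

Part (a) is also stronger than (A) and (B), because it allows any subcritical power bound and does not require convexity. The proof occupies §§2–4. Section 5 is not needed for it and shows that (P) is sharp.

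Several ideas are borrowed, and all are proved here. The lower bound in (4) is from [6]. The plan of showing that $U$ is translation invariant appears in [6] and [8]. The subsolution in Step 2 of §3 is a variant of one in [9]. The iteration in Step 1 is modelled on the classical Harnack chain.

## 2. Comparison with Gaussians

Solutions, subsolutions and supersolutions are continuous, nonnegative, and understood in the sense of distributions. Solutions are classical if $f$ is locally Lipschitz, in particular under (C2). We use three textbook facts.

1. The Cauchy problem with bounded continuous datum $g\ge0$ has a solution with $0\le u\le E(\cdot,t)*g$.
2. A monotone limit of locally uniformly bounded solutions is a solution.
3. *Comparison.* Let $\Omega$ be $\mathbb R^N$ or a half-space. Let $v$ be a subsolution and $w$ a supersolution in $\Omega\times(s,\infty)$, both continuous up to the parabolic boundary, where $v\le w$. If $v\to0$ as $|x|\to\infty$, uniformly on bounded time intervals, then $v\le w$.

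The third fact is the maximum principle, since $v-w$ is subcaloric where it is positive and $(v-w)_+\le v$. It requires no growth condition on $w$.

Assume (W), and set
$$\theta_k(t)=\int_0^t h(k\tau^{-N/2})\,d\tau=\frac2N\,k^{2/N}\int_{kt^{-N/2}}^\infty s^{-2-2/N}f(s)\,ds. \tag{3}$$
This is finite and tends to $0$ as $t\to0$. We will use the following observation.

$(*)$ *If $z$ solves the heat equation and $0\le z\le kt^{-N/2}$, then $v=e^{-\theta_k(t)}z$ is a subsolution of (1).*

Indeed, $v_t-\Delta v=-h(kt^{-N/2})\,v\le-f(v)$.

By $(*)$, the solution starting from $kE(\cdot,\varepsilon)$ at time $\varepsilon$ lies between $ke^{-\theta_k}E$ and $kE$. By comparison, these solutions decrease as $\varepsilon\downarrow0$. Their limit $u_k$ is a solution satisfying
$$ke^{-\theta_k(t)}E(x,t)\le u_k(x,t)\le kE(x,t), \tag{4}$$
so its initial datum is $k\delta_0$.

**Lemma 2.** Let $u$ be a solution in $Q$ such that $\liminf_{t\to0}\int_{B_\varepsilon}u(x,t)\,dx\ge k$ for every $\varepsilon>0$. Then $u\ge v$ for every solution $v\le kE$. In particular, $u\ge u_k$.

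*Proof.* Multiplying $u$ by cutoff functions, choose $t_n\to0$ and $g_n\in C_c(B_{1/n})$ with
$$0\le g_n\le u(\cdot,t_n),\qquad k-\tfrac1n\le\int g_n\le k.$$
By $(*)$ and comparison,
$$u(\cdot,t+t_n)\ge e^{-\theta_k(t)}E(\cdot,t)*g_n.$$
Letting $n\to\infty$ gives $u\ge ke^{-\theta_k}E\ge e^{-\theta_k}v$.

Fix $s>0$ and put $\lambda=e^{-\theta_k(s)}\le1$. Since $f(\lambda v)\le\lambda f(v)$, the function $\lambda v$ is a subsolution. It lies below $u$ at time $s$, and hence at all later times. Let $s\to0$, so that $\lambda\to1$. ∎

Lemma 2 shows that $u_k$ is nondecreasing in $k$, and that it is the only solution below $kE$ with datum $k\delta_0$. It is therefore the solution studied in [6].

Finally, comparison from time $s$, with $a=ks^{-N/2}$, gives $u_k(x,t)\le\phi_a(t-s)\le\phi_\infty(t-s)$. Letting $s\to0$ and $k\to\infty$, we obtain
$$U(x,t)\le\phi_\infty(t). \tag{5}$$

## 3. Proof of Theorem 1(a)

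Define $m>0$ by $m(1+2/N-p)=2/N$. Let $k\ge1$, and split the first integral in (3) according to whether $k\tau^{-N/2}\le k^m$ or not. By (P),
$$\theta_k(t)\le t\,h(k^m)+\frac{2M}N k^{2/N}\int_{k^m}^\infty s^{p-2-2/N}\,ds=t\,h(k^m)+Mm. \tag{6}$$
Put $q=2^{N/2}e^{Mm+3}$.

**Lemma 3.** If $k\ge1$ and $0<|y|\le h\big((qk)^m\big)^{-1/2}$, then
$$u_k(x+y,t)\le u_{qk}(x,t+|y|^2)\qquad\text{for all }x\in\mathbb R^N,\ t\ge|y|^2.$$

*Proof.* Let $s=|y|^2$. From $|x|^2\le2|x+y|^2+2s$ we get
$$E(x+y,s)\le2^{N/2}e^{1/4}E(x,2s).$$
By (6), $\theta_{qk}(2s)\le Mm+2$. Hence (4) and the choice of $q$ give
$$u_k(x+y,s)\le kE(x+y,s)\le qk\,e^{-\theta_{qk}(2s)}E(x,2s)\le u_{qk}(x,2s).$$
This is the claim at $t=s$. Both sides of the claim solve (1), so comparison gives it for all $t\ge s$. ∎

**Step 1: $U$ does not depend on $x$.** Fix $k\ge1$. For $j\ge0$ put
$$s_j=(q^{j+1}k)^m,\qquad r_j=h(s_j)^{-1/2}.$$
Thus $r_j$ is the step that Lemma 3 allows at mass $q^jk$. By (2),
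$$\int_{2s_j}^{2s_{j+1}}\frac{ds}{\sqrt{F(s)}}\le\frac{2s_{j+1}}{s_j\sqrt{h(s_j)}}=2q^m r_j.$$
Since $K=\infty$, we have $\sum r_j=\infty$. Hence $\sum\min(r_j,\varepsilon)=\infty$ for every $\varepsilon>0$.

Fix $(x,t)\in Q$ and $y\ne0$, and let $0<\varepsilon<t/(2|y|)$. Cut the segment from $0$ to $y$ into finitely many consecutive steps $y_0,\dots,y_{n-1}$ with $0<|y_j|\le\min(r_j,\varepsilon)$. The total delay is
$$\tau:=\sum_j|y_j|^2\le\varepsilon|y|<t/2.$$
In particular, $t-\tau\ge|y_j|^2$ for every $j$. Applying Lemma 3 $n$ times gives
$$u_k(x+y,t-\tau)\le u_{q^nk}(x,t)\le U(x,t).$$
Let $\varepsilon\to0$ and then $k\to\infty$. We obtain $U(x+y,t)\le U(x,t)$ for all $x$ and $y$. So $U=U(t)$, with values in $(0,\infty]$.

**Step 2: identification of $U$.** By (4), $U(s)\ge e^{-\theta_1(s)}E(0,s)\to\infty$ as $s\to0$. Given $a,t>0$, choose $s\in(0,t)$ with $U(s)\ge a$. By Step 1, the functions $\eta_k=\min\{1,u_k(\cdot,s)/a\}$ increase to $1$ everywhere.

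The function
$$v(\cdot,\sigma)=\phi_a(\sigma)\,E(\cdot,\sigma)*\eta_k$$
is a subsolution, because $v\le\phi_a$ and $v_\sigma-\Delta v=-h(\phi_a)v$. It vanishes at spatial infinity, and $v(\cdot,0)\le u_k(\cdot,s)$. Hence
$$u_k(\cdot,t)\ge\phi_a(t-s)\,E(\cdot,t-s)*\eta_k.$$
Letting $k\to\infty$ gives $U(t)\ge\phi_a(t-s)\ge\phi_a(t)$. Letting $a\to\infty$ and using (5), we conclude that $U=\phi_\infty$. ∎

## 4. Proof of Theorem 1(b)

Since $K<\infty$, also $J<\infty$. By (5), $U$ is locally bounded, and so it is a solution. By (4), it is positive, and its integral over any $B_\varepsilon$ tends to infinity as $t\to0$. By Lemma 2, every element of $\mathcal U_0$ lies above every $u_k$, and hence above $U$. It remains to show that $U$ vanishes continuously at $t=0$ away from the origin.

Define $\Phi:(0,\infty)\to(0,\infty)$ by
$$\int_{\Phi(r)}^\infty\frac{ds}{\sqrt{2F(s)}}=r.$$
This is possible for every $r>0$, because $K<\infty$ and $F(s)\le h(1)s^2/2$ on $[0,1]$. We have $\Phi''=f(\Phi)$ and $\Phi(0+)=\infty$.

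Fix a unit vector $\omega$ and $r>0$. By (4), on $\{x\cdot\omega\ge r\}$ the function $u_k$ is bounded and vanishes continuously at $t=0$. Comparison on $\{x\cdot\omega>r+\varepsilon\}$, for all small $\varepsilon$, gives
$$u_k(x,t)\le\Phi(x\cdot\omega-r)\qquad\text{for }x\cdot\omega>r.$$
Thus $u_k\le\Phi(r)$ on the hyperplane $x\cdot\omega=2r$. A second comparison, with a solution of the heat equation, gives for every $\lambda>0$
$$u_k(x,t)\le\Phi(r)\,e^{\lambda^2t-\lambda(x\cdot\omega-2r)}\qquad\text{for }x\cdot\omega\ge2r.$$
Given $x\neq0$, take $\omega=x/|x|$, $r=|x|/3$ and $\lambda=r/(2t)$. Letting $k\to\infty$, we obtain
$$U(x,t)\le\Phi(|x|/3)\,e^{-|x|^2/(36t)}.$$
Hence $U\in\mathcal U_0$. This completes the proof of Theorem 1. ∎

## 5. The growth condition is sharp

Condition (P) cannot be replaced by (W), even together with the endpoint bound $p=1+2/N$. The example is lacunary, in the spirit of those used for source terms in [5].

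**Proposition 4.** In each of the cases $J=\infty$ and $J<\infty=K$, there is an $f$ satisfying (C1), (C2), (W) and $f(s)=O(s^{1+2/N})$ at infinity, such that for every $t>0$ the function $U(\cdot,t)$ is finite and tends to $0$ at infinity.

*Proof.* Let $\varepsilon=2^{-N-2}$. For a sequence with $t_1=1$ and $0<t_{n+1}\le t_n/3$, put
$$D_n=2^{n+1}(4\pi t_n)^{-N/2},\qquad a_n=\varepsilon^2D_n,\qquad b_n=\frac{2\ln(1/\varepsilon)}{t_n}.$$
With $\alpha=1$ in the first case and $\alpha=2$ in the second, let
$$f(s)=s\ln^\alpha(1+s)+\sum_{n\ge1}b_n(s-a_n)_+.$$
Since $a_n\uparrow\infty$, the sum is locally finite, and (C1) and (C2) hold. The numbers $b_na_n^{-2/N}=C_N2^{-2n/N}$ are summable, and
$$(s-a)_+\le a^{-2/N}s^{1+2/N},\qquad\int_0^\infty(s-a)_+\,s^{-2-2/N}\,ds\le\tfrac N2a^{-2/N}.$$
This gives the growth bound and (W).

On $[0,a_{n+1}]$, the function $f$ agrees with a function that depends only on $t_1,\dots,t_n$ and is $O(s\ln^\alpha s)$ at infinity. We can therefore choose $t_{n+1}$ inductively, so small that
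$$\int_{a_n}^{a_{n+1}}\frac{ds}{f(s)}\ge1\quad\text{if }\alpha=1,\qquad\int_{a_n}^{a_{n+1}}\frac{ds}{\sqrt{F(s)}}\ge1\quad\text{if }\alpha=2.$$
Then $J=\infty$ in the first case, and $J<\infty=K$ in the second.

Fix $k$. We claim that, for every $n\ge1$,
$$u_k(\cdot,t_n)\le2^nE(\cdot,4t_n). \tag{7}$$
By (4), this holds whenever $2^n\ge2^Nk$. We proceed by downward induction. Assume (7) for $n+1$, and put $G(x,t)=2^{n+1}E(x,t+3t_{n+1})$. Both
$$G\qquad\text{and}\qquad a_n+e^{-b_n(t-t_{n+1})}G$$
are supersolutions, the second because $f(s)\ge b_n(s-a_n)$. Both dominate $u_k$ at time $t_{n+1}$.

At time $t_n$ we have $G\le D_ne^{-|x|^2/(8t_n)}$ and $e^{-b_n(t_n-t_{n+1})}\le\varepsilon$. So at that time
$$u_k\le\min\{G,a_n+\varepsilon G\}\le\sqrt{a_nG}+\varepsilon G\le2\varepsilon D_ne^{-|x|^2/(16t_n)}=2^nE(x,4t_n).$$
This proves (7). The bound does not depend on $k$, so comparison gives $U(x,t)\le2^nE(x,t+3t_n)$ for $t\ge t_n$. Since $t_n\to0$, the proposition follows. ∎
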